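\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Po}{\mathcal P}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Optimal observation times for exit problems\\ of L\'evy and reversible Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov process is inspected at a given mean rate, at times independent of its path, and an exit is recorded only when an inspection reveals it. We prove that equally spaced inspections are optimal for every reversible process. They give the fastest exit from a region among all schedules. Among stationary schedules they uniquely maximize the discounted detection probability, averaged over the reversing measure. For non-deterministic L\'evy processes other than compound Poisson ones, the latter optimality under Lebesgue measure is equivalent to symmetry. Poisson inspection at twice the rate does at least as well as any stationary schedule. This sharp factor of two also holds for the ruin probability of every spectrally negative L\'evy process with positive mean, although equal spacing need not be optimal there.
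\end{abstract}

\section{Introduction}

Let $X$ be a Markov process, $B$ a set of critical states, and $N$ a locally finite set of inspection times, independent of $X$. The time at which a critical state is detected is
\[
T_N:=\inf\{t\in N:\ t>0,\ X(t)\in B\},\qquad \inf\varnothing=\infty .
\]
If $X$ is the surplus of an insurer and $B=(-\infty,0)$, then $T_N$ is the time at which a supervisor discovers ruin. If $B$ is the complement of $[0,a]$, it is the observed two-sided exit time. The same quantity describes the discovery of a degraded component or an overloaded queue.

When $N$ is a Poisson process and $X$ is a spectrally negative L\'evy process, Albrecher, Ivanovs and Zhou \cite{AIZ} expressed the exit transforms through scale functions, extending a formula of \cite{LRZ}. Albrecher and Ivanovs \cite{AI} related Poisson and continuous observation for general L\'evy processes, and Erlang gaps were treated in \cite{ACT}. Equally spaced observation has been studied by random walk methods \cite{Sieg,AGP}, and particular designs for the Brownian supremum are compared in \cite{CG,BCM}. These works fix a schedule or a family of schedules. The Poisson schedule serves as a tractable substitute for a regular calendar, which leaves two basic questions. Given a budget of $\lambda$ inspections per unit time, which schedule is best? And how much is lost by using the Poisson one?

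Regular spacing is known to be optimal when the criterion is a sum of convex pair terms, such as the variance of a sample mean \cite{Hajek59,BMVB}, and when it is multimodular \cite{Hajek85}. An exit probability couples all the inspection times at once, and it has no usable formula for a general schedule. We know of no earlier theorem that identifies its exact optimizer beyond such settings.

We answer both questions for all reversible Markov processes, at every fixed rate $\lambda$ and without a renewal assumption on $N$. Equal spacing is optimal (Theorems~\ref{thm:exit} and~\ref{thm:det}), and Poisson inspection needs at most twice the budget to match it. The role of reversibility is not technical: a non-symmetric L\'evy process admits a target for which two alternating gaps beat equal ones (Theorem~\ref{thm:iff}). For spectrally negative processes equal spacing can fail even for the ruin probability, but the factor of two survives. Thus the Poisson formula of \cite{LRZ,AIZ} bounds the performance of every stationary schedule (Theorem~\ref{thm:sn}).

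Section~\ref{sec:std} collects standard facts. The results are stated in Section~\ref{sec:res} and proved in Section~\ref{sec:pf}. In Section~\ref{sec:ex} we find the largest possible probability of detected ruin, for every initial capital, in the Brownian model and in the Cram\'er--Lundberg model with exponential claims.

Throughout, $h:=1/\lambda$, and $\p_x$ is the joint law of $N$ and of $X$ started at $x$.

\section{Standard theory}\label{sec:std}

Let $X$ be a right-continuous Markov process on a Polish space, with infinite lifetime and transition kernels $P_t$. We call $X$ \emph{reversible} with respect to a $\sigma$-finite measure $m$ if $m(\D x)P_t(x,\D y)$ is symmetric for each $t$ and $(P_t)$ is strongly continuous on $L^2(m)$. Then $m$ is invariant and $P_t=e^{tL}$ with $L\le0$ self-adjoint. We write $m(f)=\int f\,\D m$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$, $\spr$ for the inner product, norm and spectral radius in $L^2(m)$.

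Examples are birth--death chains, conservative regular one-dimensional diffusions, and symmetric L\'evy processes in any dimension. A real L\'evy process with
\begin{equation}\label{eq:tilt}
\p_0(X(t)\in\D z)=e^{\gamma z}\,\p_0(-X(t)\in\D z),\qquad t>0,
\end{equation}
is reversible with respect to $e^{\gamma x}\D x$. This covers Brownian motion with drift and every process obtained from it by subordination.

A \emph{stationary schedule of rate $\lambda$} is a stationary simple point process $N$ on $\mathbb R$ with intensity $\lambda\in(0,\infty)$. Two examples are the Poisson process $\Po_\lambda$ and the grid $\Gr_\lambda:=h(\Z+U)$, where $U$ is uniform on $(0,1)$. The typical (Palm) gap $S$ of $N$ satisfies
\begin{equation}\label{eq:palm}
\e\sum_{t\in N\cap(0,\ell]}f(\text{gap following }t)=\lambda\ell\,\e f(S),\qquad \e S=h\,\p(N\ne\varnothing)\le h,
\end{equation}
for $f\ge0$; see \cite[Ch.~13]{DVJ}. Hence $S=h$ a.s.\ if and only if $N$ has the law of $\Gr_\lambda$. If $\tau$ is a finite random time determined by $X$, then given $X$ the shifted schedule $N-\tau$ has the law of $N$.

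Now let $X$ be a spectrally negative L\'evy process, not monotone, with $\psi(\theta)=\log\e_0e^{\theta X(1)}$ and $\psi'(0)>0$. Let $\Phi_\lambda>0$ solve $\psi(\Phi_\lambda)=\lambda$. The scale function $W$ vanishes on $(-\infty,0)$, is non-decreasing, and has Laplace transform $1/\psi$. Put
\[
Z(x,\theta):=e^{\theta x}\Big(1-\psi(\theta)\int_0^xe^{-\theta y}W(y)\,\D y\Big).
\]
Let $B=(-\infty,0)$, and let $|A|$ be the Lebesgue measure of $A:=\{t>0:X(t)<0\}$. By \cite{LRZ}, see also \cite[Sec.~3]{AIZ},
\begin{equation}\label{eq:poisson}
\p_x(T_{\Po_\lambda}=\infty)=\e_xe^{-\lambda|A|}=\psi'(0)\frac{\Phi_\lambda}{\lambda}Z(x,\Phi_\lambda),\qquad x\ge0 .
\end{equation}
We also use three facts from \cite[Ch.~3 and 8]{Kyp}. The time needed to climb from $y\le0$ to $0$ has Laplace transform $e^{\Phi_\lambda y}$. The map $\lambda\mapsto\Phi_\lambda$ is a Bernstein function. Started at $x\ge0$ and killed on entering $B$, the process has potential density $W(x)-W(x-y)$, $y>0$.

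Finally, Bernstein functions are closed under composition. A function $f$ is a Bernstein function if and only if $f(\theta)/\theta$ is the Laplace transform of a measure made of a possible atom at $0$ and a non-increasing density \cite[Ch.~3]{SSV}.

\section{Results}\label{sec:res}

The first result concerns exit from a region $D$ under arbitrary deterministic inspection times. We allow imperfect inspections: $w(x)\in[0,1]$ is the probability that an inspection in state $x$ raises no alarm. The same letter denotes multiplication by $w$. The main case is $w=1_D$.

\begin{theorem}\label{thm:exit}
Let $X$ be reversible with respect to $m$.

\textup{(a)} For every measurable $w$ with values in $[0,1]$ and all $s_1,\dots,s_n>0$ with arithmetic mean $h$,
\begin{equation}\label{eq:spr}
\spr\big(wP_{s_1}\,wP_{s_2}\cdots wP_{s_n}\big)\ \ge\ \spr(wP_h)^n .
\end{equation}

\textup{(b)} Let $B$ be the complement of $D$, where $0<m(D)<\infty$. Suppose that each $P_t(x,\cdot)$, $t>0$, has an $m$-density that is bounded, and bounded away from zero, on $D$. Let $N=\{t_1<t_2<\cdots\}\subset(0,\infty)$ satisfy $\limsup_{t\to\infty}\#\{i:t_i\le t\}/t\le\lambda$. Then for every $x$,
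\begin{equation}\label{eq:rate}
\liminf_{t\to\infty}\frac1t\log\p_x(T_N>t)\ \ge\ \lambda\log\spr(1_DP_h).
\end{equation}
For $t_i=ih$ the limit exists and equals the right-hand side.
\end{theorem}

Part (b) applies, for instance, to the two-sided exit from $[0,a]$ of any L\'evy process that satisfies \eqref{eq:tilt} and has continuous positive transition densities. By conditioning on $N$, it also applies to almost every realization of an ergodic stationary schedule. For diagonally symmetrizable matrices, the dependence of $\spr(wP_h)$ on the common gap $h$ was studied in \cite{PDL}. Inequality \eqref{eq:spr} compares unequal gaps with equal ones.

The second result involves no limit in time. For $q>0$ define the discounted detection probability
\[
V_q(N):=\int\e_xe^{-qT_N}\,m(\D x).
\]

\begin{theorem}\label{thm:det}
Let $X$ be reversible with respect to $m$, and let $0<m(B)<\infty$ and $q>0$. Every stationary schedule $N$ of rate $\lambda$ satisfies
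\begin{equation}\label{eq:main}
V_q(N)\ \le\ V_q(\Gr_\lambda)\ \le\ V_q(\Po_{2\lambda}).
\end{equation}
The first inequality is strict unless $N$ has the law of $\Gr_\lambda$.
\end{theorem}

\begin{remark}
If $m$ is a probability measure, then $(1-V_q(N))/q$ increases to the mean detection time in equilibrium as $q\downarrow0$. Hence $\e_mT_N\ge\e_mT_{\Gr_\lambda}\ge\e_mT_{\Po_{2\lambda}}$. The factor $2$ in \eqref{eq:main} cannot be lowered, even for a one-point state space. There $V_q(\Gr_\lambda)=1-qh/2+O(h^2)$, while $V_q(\Po_{k\lambda})=1-qh/k+O(h^2)$.
\end{remark}

For L\'evy processes there is a converse. For $0\le\delta<h$ let
\[
N_\delta:=\big(2h\Z\cup(2h\Z+h+\delta)\big)+2hU .
\]
This stationary schedule has rate $\lambda$, and its gaps alternate between $h+\delta$ and $h-\delta$. Note that $N_0$ has the law of $\Gr_\lambda$.

\begin{theorem}\label{thm:iff}
Let $X$ be a real L\'evy process that is neither deterministic nor a driftless compound Poisson process, and let $m$ be Lebesgue measure. The following are equivalent.
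\begin{itemize}
\item[\textup{(i)}] For all $q,\lambda>0$ and all bounded Borel sets $B$, the grid $\Gr_\lambda$ maximizes $V_q$ among stationary schedules of rate $\lambda$.
\item[\textup{(ii)}] $X$ is symmetric.
\end{itemize}
If $X$ is not symmetric, then $V_q(N_\delta)>V_q(\Gr_\lambda)$ for some $q,\lambda,\delta$ and some finite union of intervals $B$.
\end{theorem}

The last result treats ruin for the processes considered in \cite{AIZ}. They are in general not reversible.

\begin{theorem}\label{thm:sn}
Let $X$ be a spectrally negative L\'evy process with $\psi'(0)>0$, and let $B=(-\infty,0)$.

\textup{(a)} For every $x\ge0$ and every stationary schedule $N$ of rate $\lambda$,
\begin{equation}\label{eq:sn}
\p_x(T_N<\infty)\ \le\ \p_x(T_{\Po_{2\lambda}}<\infty)=1-\psi'(0)\frac{\Phi_{2\lambda}}{2\lambda}Z(x,\Phi_{2\lambda}).
\end{equation}
No constant smaller than $2$ has this property for all such $X$ and all $\lambda$.

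\textup{(b)} Let $X(t)=t-J(t)$, where $J$ is a Poisson process of rate $\nu\in(0,1)$, and let $\lambda=1$. Then $\p_0(T_{N_\delta}<\infty)>\p_0(T_{\Gr_1}<\infty)$ for all small $\delta>0$.
\end{theorem}

So the best achievable probability of detecting ruin lies between the Poisson values at rates $\lambda$ and $2\lambda$, both given by \eqref{eq:poisson}.

\begin{remark}
Schedules that react to earlier observations are outside the scope of these theorems. For a general spectrally negative process we do not identify the optimal schedule, and part (b) shows that it is not always the grid. Section~\ref{sec:ex} settles the two standard models.
\end{remark}

\section{Proofs}\label{sec:pf}

\subsection{Proof of Theorem \ref{thm:exit}}

We follow the one-dimensional laws of a bridge across a gap of length $h$. By reversibility they retrace their steps in the second half of the gap. A shorter gap can therefore be crossed by turning back early, and a longer one by oscillating at the midpoint. Folding walks and comparing entropies is a known technique for graph homomorphism inequalities \cite{KR,BR}; see also \cite{Sag}. The laws $\rho_t$ below form an entropic interpolation \cite{Leo}, and the time derivative of its cost is studied in \cite{CT}. No result of these papers is needed.

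We may assume that $w$ is not $m$-a.e.\ zero. Fix a bounded integrable $f\ge0$ with $\|f\|=1$ and $u_0:=\sqrt w f\neq0$ in $L^2(m)$. Put
\[
u_t:=P_tu_0,\qquad k(t):=\langle u_0,u_t\rangle,\qquad \kappa:=k(h),\qquad b:=-k'(h)/\kappa .
\]
By the spectral theorem, $k$ is the Laplace transform of a non-zero measure on $[0,\infty)$ of mass at most one. So $k$ is positive, non-increasing and log-convex, and it is smooth on $(0,\infty)$. In particular
\begin{equation}\label{eq:signs}
b\ge0,\qquad \log\kappa+bh\le\log k(0)\le0 .
\end{equation}
For $t\in[0,h]$ define the probability measure $\rho_t:=\kappa^{-1}u_tu_{h-t}\,m$. Note that $\rho_t=\rho_{h-t}$.

\begin{lemma}\label{lem:fold}
For every $s>0$ and every bounded measurable $g\ge0$,
\begin{equation}\label{eq:fold}
\int\log(wP_sg)\,\D\rho_0\ \ge\ \int\log g\,\D\rho_0+\log\kappa-b(s-h).
\end{equation}
\end{lemma}

\begin{proof}
Each $u_t$ is bounded and integrable, and $u|\log u|$ is bounded on bounded intervals. Hence $\log u_t$ and $\log u_{h-t}$ are $\rho_t$-integrable. Similarly, $\log w$ is $\rho_0$-integrable. Define
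\[
\Lambda_t(g):=\int\log\frac{g}{u_{h-t}}\,\D\rho_t\in[-\infty,\infty),\qquad
H(t):=\int\log\frac{u_{h-t}}{u_t}\,\D\rho_t .
\]
Since $\rho_t=\rho_{h-t}$, we have $H(h/2)=0$ and
\begin{equation}\label{eq:turn}
\Lambda_{h-t}(g)=\Lambda_t(g)+H(t).
\end{equation}

Let $0\le t<t+r\le h$. Where $u_{h-t}(x)>0$, the kernel $P_r(x,\D y)u_{h-t-r}(y)/u_{h-t}(x)$ is a probability kernel. By reversibility it maps $\rho_t$ to $\rho_{t+r}$. Apply Jensen's inequality under this kernel to $g/u_{h-t-r}$ and integrate against $\rho_t$. This gives
\begin{equation}\label{eq:step}
\Lambda_t(P_rg)\ge\Lambda_{t+r}(g).
\end{equation}

\emph{Short gaps.} Take $g=u_{t+r}$ in \eqref{eq:step} and use Jensen's inequality again:
\[
-H(t+r)\le\Lambda_t(u_{t+2r})=-H(t)+\int\log\frac{u_{t+2r}}{u_t}\,\D\rho_t\le-H(t)+\log\frac{k(h+2r)}{\kappa}.
\]
For $s<h$, sum this over a partition of $[s/2,h/2]$ into equal intervals and let the mesh tend to zero. The result is $-H(s/2)\ge b(h-s)$, which is also true for $s=h$. By \eqref{eq:step} and \eqref{eq:turn},
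\[
\Lambda_0(P_sg)\ge\Lambda_{s/2}(P_{s/2}g)=\Lambda_{h-s/2}(P_{s/2}g)-H(s/2)\ge\Lambda_h(g)-b(s-h).
\]

\emph{Long gaps.} Jensen's inequality gives $-H(t)\le\log(\|u_t\|^2/\kappa)=\log(k(2t)/\kappa)$. So for $0<r<h/2$,
\begin{align*}
\Lambda_{h/2}(P_{2r}g)&\ge\Lambda_{h/2+r}(P_rg)=\Lambda_{h/2-r}(P_rg)+H(h/2-r)\\
&\ge\Lambda_{h/2}(g)-\log\frac{k(h-2r)}{\kappa}.
\end{align*}
For $s>h$, iterate this $j$ times with $2r=(s-h)/j$ and let $j\to\infty$. We obtain $\Lambda_{h/2}(P_{s-h}g)\ge\Lambda_{h/2}(g)-b(s-h)$ for all bounded $g\ge0$. Therefore
\[
\Lambda_0(P_sg)\ge\Lambda_{h/2}(P_{s-h}P_{h/2}g)\ge\Lambda_{h/2}(P_{h/2}g)-b(s-h)\ge\Lambda_h(g)-b(s-h).
\]

In both cases, \eqref{eq:turn} with $t=0$ yields
\[
\int\log P_sg\,\D\rho_0\ge\int\log g\,\D\rho_0+H(0)-b(s-h).
\]
It remains to note that
\[
-H(0)-\int\log w\,\D\rho_0=\int\log\frac{u_0}{wu_h}\,\D\rho_0\le\log\frac{\|f\|^2}{\kappa}=-\log\kappa. \qedhere
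\]
\end{proof}

\begin{proof}[Proof of (a)]
The operator $\sqrt wP_h\sqrt w$ is self-adjoint, non-negative and positivity preserving, and it has the same spectral radius as $wP_h$. Since $\kappa=\langle f,\sqrt wP_h\sqrt wf\rangle$, it follows that
\begin{equation}\label{eq:sup}
\spr(wP_h)=\sup_f\kappa,
\end{equation}
where $f$ ranges over the functions allowed above.

Let $M=wP_{s_1}\cdots wP_{s_n}$. Iterate \eqref{eq:fold}, starting from $g=u_0$. The terms containing $b$ cancel because $\sum(s_i-h)=0$. By Jensen's inequality,
\[
\int M^ju_0\,\D\rho_0\ge\kappa^{nj}\exp\int\log u_0\,\D\rho_0,\qquad j\ge1 .
\]
The density of $\rho_0$ lies in $L^2(m)$, so the left-hand side is at most a constant times $\|M^j\|$. Hence $\spr M\ge\kappa^n$, and \eqref{eq:sup} gives \eqref{eq:spr}.
\end{proof}

\begin{proof}[Proof of (b)]
Take $w=1_D$. Let $t\ge t_1$, $n=\#\{i:t_i\le t\}$ and $s_i=t_{i+1}-t_i$. Then $\p_x(T_N>t)=P_{t_1}G(x)$, where $G=wP_{s_1}\cdots wP_{s_{n-1}}1_D$. The measure $\rho_0$ is carried by $D$ and has a bounded density. Hence $P_{t_1}(x,\cdot)\ge c\rho_0$ for some $c>0$ not depending on $t$. By Jensen's inequality, \eqref{eq:fold} and \eqref{eq:signs},
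\[
\log\p_x(T_N>t)\ge\log c+\int\log G\,\D\rho_0\ge\log c+n(\log\kappa+bh)-bt .
\]
Since $\log\kappa+bh\le0$, the lower limit in \eqref{eq:rate} is at least $\lambda(\log\kappa+bh)-b=\lambda\log\kappa$. Now use \eqref{eq:sup}.

For $t_i=ih$, the Cauchy--Schwarz inequality gives $\p_x(T_N>t)\le C\|1_DP_h1_D\|^{n-1}$. This is the matching upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}

We bound a space--time capacity by completing squares. Comparing a non-reversible capacity with a symmetric form is a classical device; see \cite{GL}. The sum of hyperbolic tangents below is an operator version of the formula for the magnitude of a finite subset of the line \cite{LW}.

Put $K:=q-L\ge q$, $Q_s:=e^{-sK}=e^{-qs}P_s$ and $Q_\infty:=0$. Fix any $g\in L^2(m)$ with $g=1$ on $B$, and set
\[
y:=(I+Q_h)g,\qquad z:=(I-Q_h)g,\qquad \vartheta(s):=\langle y,\tanh(sK/2)\,y\rangle,\qquad\vartheta(\infty):=\|y\|^2 .
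\]
Since $y\ne0$ and $K\ge q$, the function $\vartheta$ is bounded, strictly increasing and strictly concave. From $\tanh(sK/2)=(I-Q_s)(I+Q_s)^{-1}$ we get
\begin{equation}\label{eq:ath}
\|z\|^2+\vartheta(h)=2\langle g,(I-Q_h)g\rangle .
\end{equation}

Consider finitely many inspection times $t_1<\dots<t_n$. Let $V(u)$ be the discounted detection probability, integrated over $m$, of a process launched at time $u$. Here discounting starts at time $u$, and only inspections after $u$ count. Put
\[
C:=q\int_{-\infty}^{t_n}V(u)\,\D u .
\]

\begin{lemma}\label{lem:cap}
With $s_i=t_{i+1}-t_i$ for $1\le i<n$, and $s_0=s_n=\infty$,
\[
2C\le n\|z\|^2+\sum_{i=0}^{n-1}\vartheta(s_i).
\]
\end{lemma}

\begin{proof}
Define $v_{n+1}=0$ and $v_i=1_B+1_{B^c}Q_{s_i}v_{i+1}$. Then $v_i(x)$ is the discounted detection probability from state $x$ at time $t_i$, counting the inspection at $t_i$. The functions $v_i$ are bounded and integrable.

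For $t_{i-1}\le u<t_i$, with $t_0=-\infty$, invariance of $m$ gives $V(u)=e^{-q(t_i-u)}m(v_i)$. Put $d_i:=v_i-Q_{s_i}v_{i+1}$. Then
\begin{equation}\label{eq:sumd}
\sum_id_i=\sum_i(I-Q_{s_{i-1}})v_i,\qquad C=\sum_i(1-e^{-qs_{i-1}})\,m(v_i)=\sum_im(d_i).
\end{equation}
Each $d_i$ vanishes off $B$, while $v_i=g=1$ on $B$. Thus
\[
C=\sum_i\langle d_i,v_i\rangle=\sum_i\langle d_i,g\rangle .
\]
In the first sum use $2\langle d_i,v_i\rangle=\|d_i\|^2+\|v_i\|^2-\|Q_{s_i}v_{i+1}\|^2$. In the second use $2g=z+y$ and \eqref{eq:sumd}. This gives two expressions:
\begin{align*}
2C&=\sum_i\|d_i\|^2+\sum_i\langle v_i,(I-Q_{s_{i-1}}^2)v_i\rangle,\\
2C&=\sum_i\langle z,d_i\rangle+\sum_i\langle y,(I-Q_{s_{i-1}})v_i\rangle .
\end{align*}
Subtract the first from twice the second. We have $2\langle z,d\rangle-\|d\|^2\le\|z\|^2$. Also, with $\tilde v=v-(I+Q_s)^{-1}y$,
\[
2\langle y,(I-Q_s)v\rangle-\langle v,(I-Q_s^2)v\rangle=\vartheta(s)-\langle\tilde v,(I-Q_s^2)\tilde v\rangle\le\vartheta(s).
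\]
The lemma follows.
\end{proof}

Apply the lemma to $N\cap(0,\ell]$, with $C=0$ if this set is empty. For $0<u<\ell$, stationarity gives
\[
\e V(u)=\int\e_x\big(e^{-qT_N};T_N\le\ell-u\big)\,m(\D x).
\]
Hence $\liminf_{\ell\to\infty}\e C/\ell\ge qV_q(N)$. On the other hand, the lemma and \eqref{eq:palm} give
\[
2\,\e C\le\lambda\ell\big(\|z\|^2+\e\vartheta(S)\big)+\|y\|^2 .
\]
Using \eqref{eq:ath}, we conclude that
\begin{equation}\label{eq:key}
qV_q(N)\le\lambda\langle g,(I-Q_h)g\rangle-\frac\lambda2\big(\vartheta(h)-\e\vartheta(S)\big).
\end{equation}
Since $\e S\le h$, Jensen's inequality shows that $\vartheta(h)-\e\vartheta(S)\ge0$, with equality only if $S=h$ a.s.

It remains to choose $g$. Let $M$ be either $Q_h$ or $2\lambda(2\lambda+K)^{-1}$. This is the discounted transition kernel between inspections for $\Gr_\lambda$ or $\Po_{2\lambda}$, respectively. We have $m(Mf)=\alpha\,m(f)$, where $\alpha=e^{-qh}$ or $\alpha=2\lambda/(2\lambda+q)$.

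Let $g_M$ be the minimal non-negative solution of $g=1_B+1_{B^c}Mg$. It is the discounted detection probability seen from an inspection time. Since $g_M\le1$ and $g_M\le\sum_jM^j1_B$, it lies in $L^1(m)\cap L^2(m)$. As $(I-M)g_M$ vanishes off $B$,
\[
\langle g_M,(I-M)g_M\rangle=(1-\alpha)\,m(g_M).
\]
In both cases, conditioning on the first inspection time $T_1$ gives $V_q=\e e^{-qT_1}\,m(g_M)$. Therefore
\begin{equation}\label{eq:values}
\begin{aligned}
qV_q(\Gr_\lambda)&=\lambda(1-e^{-qh})\,m(g_M)=\lambda\langle g_M,(I-Q_h)g_M\rangle &&\text{in the first case},\\
qV_q(\Po_{2\lambda})&=\langle g_M,\,2\lambda K(2\lambda+K)^{-1}g_M\rangle&&\text{in the second case}.
\end{aligned}
\end{equation}
The first choice of $g$ in \eqref{eq:key} proves the first inequality in \eqref{eq:main} and its equality case.

For the second inequality, use \eqref{eq:key} with $N=\Gr_\lambda$ and the second choice of $g$. It then suffices that $\lambda(1-e^{-a/\lambda})\le2\lambda a/(2\lambda+a)$ for $a\ge0$. This is
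\begin{equation}\label{eq:pade}
1-e^{-2u}\le\frac{2u}{1+u},\qquad u\ge0,
\end{equation}
with $u=a/(2\lambda)$, and \eqref{eq:pade} is a restatement of $\tanh u\le u$. \qed

\subsection{Proof of Theorem \ref{thm:iff}}

That (ii) implies (i) follows from Theorem~\ref{thm:det}, the case $m(B)=0$ being trivial. Suppose now that $X$ is not symmetric, and write $\e_0e^{i\xi X(t)}=e^{-t\Psi(\xi)}$. The open set $\{\im\Psi\ne0\}$ is non-empty. Since $X$ is not deterministic, $\re\Psi$ does not vanish on any interval. So we can fix $\xi\neq0$ such that $\zeta:=\Psi(\xi)$ has $\re\zeta>0$ and $\im\zeta\ne0$.

The set $\mathcal E:=\{t>0:\p_0(X(t)=0)>0\}$ is countable. Indeed, $X(t)$ has no atoms unless $X$ is a compound Poisson process plus a drift $ct$ \cite[Thm.~27.4]{Sato}. In that case $c\ne0$ by assumption, and all atoms of $X(t)-ct$ lie in one countable set.

\emph{Step 1: choice of the schedule.} For a function $c(\cdot)$ put
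\[
\Gamma(c):=\sum_{j\ge1\text{ odd}}\Big(\frac{c(jh+\delta)+c(jh-\delta)}2-c(jh)\Big).
\]
For $c(t)=e^{-at}$ with $\re a>0$ this equals
\[
\Gamma_a:=\frac{\cosh a\delta-1}{2\sinh ah}.
\]
As $\delta\downarrow0$ we have $\Gamma_\zeta=\delta^2\zeta^2/(4\sinh\zeta h)+O(\delta^4)$. As $h\to\infty$ we have $\zeta^2/\sinh\zeta h\sim2\zeta^2e^{-\zeta h}$, whose argument rotates. Hence $\re\Gamma_\zeta<0$ on a non-empty open set of pairs $(h,\delta)$ with $0<\delta<h$. Choose such a pair so that none of $jh$, $jh\pm\delta$, $j\ge1$, lies in $\mathcal E$. Since $\Gamma_q\to0$ as $q\downarrow0$, we can then fix $q>0$ with
\[
\Gamma_q+\tfrac12\re\Gamma_{q+\zeta}<0 .
\]

Let $f(x)=(1+\cos\xi x)1_{[0,R]}(x)$ and $c(t)=e^{-qt}\langle f,P_tf\rangle$. Then $\langle f,P_tf\rangle/R$ is bounded by $4$ and tends to $1+\frac12\re e^{-t\zeta}$ as $R\to\infty$. By dominated convergence we can fix $R$ with $\Gamma(c)<0$.

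\emph{Step 2: imperfect detection.} Let $\varepsilon\le1/2$, and suppose that an inspection in state $x$ raises an alarm with probability $\varepsilon f(x)$. If $T_1<T_2<\cdots$ are the positive points of $N\in\{N_0,N_\delta\}$, the discounted detection probability is
\[
V^\varepsilon(N)=\int\e_x\sum_ie^{-qT_i}\,\varepsilon f(X(T_i))\prod_{j<i}\big(1-\varepsilon f(X(T_j))\big)\,\D x .
\]
The product differs from $1-\varepsilon\sum_{j<i}f(X(T_j))$ by at most $2\varepsilon^2i^2$, and $T_i\ge(i-2)h$. Therefore
\[
V^\varepsilon(N)=\frac{\varepsilon\,m(f)}{qh}-\varepsilon^2\,\e\sum_je^{-qT_j}\sum_{i>j}c(T_i-T_j)+O(\varepsilon^3).
\]
In $N_\delta$, even index differences $j$ give the distance $jh$. Odd ones give $jh+\delta$ or $jh-\delta$, depending on the type of the earlier point, and each type has intensity $1/(2h)$. Thus
\[
V^\varepsilon(N_\delta)-V^\varepsilon(N_0)=-\frac{\varepsilon^2}{qh}\Gamma(c)+O(\varepsilon^3).
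\]
Fix $\varepsilon$ so small that this is positive.

\emph{Step 3: perfect detection.} Divide $[0,R]$ into $n$ equal cells. Form a random set $B_n$ by including each cell independently, with probability $\varepsilon f$ evaluated at its midpoint. By the choice of $(h,\delta)$, the positions $X(T_i)$ are a.s.\ distinct. So for each $i$, those of the first $i$ positions that lie in $[0,R]$ occupy different cells once $n$ is large. Hence the average of $V_q(N)$ over $B_n$ tends to $V^\varepsilon(N)$ for both schedules. A dominating function is $\sum_ie^{-qT_i}1_{[0,R]}(X(T_i))$, whose integral is $R/(qh)$. For large $n$, some realization of $B_n$ therefore satisfies $V_q(N_\delta)>V_q(N_0)$. \qed

\subsection{Proof of Theorem \ref{thm:sn}}

\begin{proof}[Proof of (a)]
Given $X$, the expected number of points of $N$ in $A$ is $\lambda|A|$. Hence
\[
\p_x(T_N=\infty)\ge\e_x(1-\lambda|A|)^+ .
\]
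By \eqref{eq:poisson}, it suffices to show that the right-hand side is at least $\e_xe^{-2\lambda|A|}$.

We claim that the law of $|A|$ consists of an atom at zero and a non-increasing density. Let $\tau=\inf\{t:X(t)<0\}$, and let $\Pi$ be the L\'evy measure of $-X$. By the compensation formula, the deficit $-X(\tau)$ on $\{\tau<\infty\}$ has a possible atom at zero and the density
\[
z\mapsto\int_{(z,\infty)}\big(W(x)-W(x-r+z)\big)\,\Pi(\D r),\qquad z>0 .
\]
This density is non-increasing because $W$ is non-decreasing. So $\beta(\theta):=\theta\,\e_x(e^{\theta X(\tau)};\tau<\infty)$ is a Bernstein function. After time $\tau$ the process climbs back to $0$ and starts afresh. By \eqref{eq:poisson} at $x=0$, for all $\alpha>0$,
\[
\e_x\big(e^{-\alpha|A|};\tau<\infty\big)=\e_x\big(e^{\Phi_\alpha X(\tau)};\tau<\infty\big)\,\psi'(0)\frac{\Phi_\alpha}{\alpha}=\psi'(0)\frac{\beta(\Phi_\alpha)}{\alpha}.
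\]
The composition $\alpha\mapsto\beta(\Phi_\alpha)$ is a Bernstein function, and $|A|=0$ on $\{\tau=\infty\}$. This proves the claim.

The law of $\lambda|A|$ is therefore a mixture of the point mass at zero and of uniform laws on intervals $(0,u)$. For $Y$ uniform on $(0,u)$,
\[
\e e^{-2Y}=\frac{1-e^{-2u}}{2u},\qquad
\e(1-Y)^+=\begin{cases}1-u/2,&u\le1,\\ 1/(2u),&u\ge1.\end{cases}
\]
For $u\ge1$ the first quantity is clearly the smaller. For $u\le1$, \eqref{eq:pade} bounds it by $1/(1+u)\le1-u/2$. This proves \eqref{eq:sn}. Sharpness of the factor $2$ is shown at the end of Section~\ref{sec:ex}.
\end{proof}

\begin{proof}[Proof of (b)]
For $t\in(k,k+1)$ we have $X(t)\ge0$ if and only if $J(t)\le k$. For $|d|\le1/2$ put
\[
G(d):=\p\big(J(k)\le k\text{ for even }k\ge2,\ J(k+d)\le k\text{ for odd }k\ge1\big).
\]
Then $G(0)>0$, since $\nu<1$.

The function $G$ is continuously differentiable. To see this, let $p_k(d)$ be the probability that the $k$th constraint is the first one violated. It decays exponentially in $k$, uniformly in $d$. The corresponding event is determined by $k$ independent Poisson variables with means $\nu(1\pm d)$. Differentiating their joint mass function and using the Cauchy--Schwarz inequality gives $|p_k'(d)|\le C(k\,p_k(d))^{1/2}$, which is uniformly summable.

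Let $F(a)$ be the probability that no ruin is detected on $(a+2\Z)\cup(a+1+\delta+2\Z)$. Then $2\,\p_0(T_{N_\delta}=\infty)=\int_0^2F(a)\,\D a$. For $0<a<1-\delta$, the Markov property at the first inspection gives
\[
F(a)=e^{-\nu a}G(\delta),\qquad F(1+a)=e^{-\nu(a+\delta)}G(-\delta).
\]
For $a\in(1-\delta,1)$, inspections occur just before odd integers and just after even ones. Each constraint of the second kind is implied by the next constraint of the first kind. For $a\in(2-\delta,2)$ the parities are exchanged. As $\delta\downarrow0$, the function $F$ on these two intervals tends uniformly to $\p(E_1)$ and $\p(E_2)$ respectively, where
\[
E_1=\{J(k)\le k-1\text{ for all odd }k\ge1\},\qquad E_2=\{J(k)\le k-1\text{ for all even }k\ge2\}.
\]
Since $G(\delta)+G(-\delta)=2G(0)+o(\delta)$, we obtain
\[
2\,\p_0(T_{N_\delta}=\infty)-2\,\p_0(T_{N_0}=\infty)=\delta\big(\p(E_1)+\p(E_2)-(1+e^{-\nu})G(0)\big)+o(\delta).
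\]
Now $e^{-\nu}G(0)=\p(E_1\cap E_2)$, and $G(0)=\p(E_0)$ with $E_0=\{J(k)\le k\text{ for all }k\ge1\}$. So the coefficient of $\delta$ is $\p(E_1\cup E_2)-\p(E_0)$. We have $E_1\cup E_2\subset E_0$. The difference contains $E_0\cap\{J(1)=1,J(2)=2\}$, which has positive probability. The coefficient is therefore negative.
\end{proof}

\section{Brownian and Cram\'er--Lundberg risk models}\label{sec:ex}

Let $B=(-\infty,0)$. We consider two models, each with an auxiliary process $Y$ and constants $R$ and $\ell_0$.

In the \emph{Brownian model}, $X$ has drift $\mu>0$ and variance $\sigma^2>0$. Put
\[
Y=X,\qquad R=2\mu/\sigma^2,\qquad \ell_0=\sigma^2/(2\mu^2).
\]

In the \emph{Cram\'er--Lundberg model}, the premium rate is $c$, claims arrive at rate $\nu$ and are exponential with rate $\eta$, and $p:=\nu/(c\eta)<1$. Let $Y$ be the random walk on $\Z$ that steps up at rate $c\eta$ and down at rate $\nu$. Put
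\[
R=\eta-\nu/c,\qquad \ell_0=\frac{p}{(1-p)(c\eta-\nu)} .
\]

\begin{theorem}\label{thm:ruin}
In both models, for every $x\ge0$ and every stationary schedule $N$ of rate $\lambda$,
\begin{equation}\label{eq:ruin}
\p_x(T_N<\infty)\le e^{-Rx}\,\lambda\ell_0\exp\Big(-\sum_{j\ge1}\frac{\pi_j}{j}\Big),\qquad \pi_j:=\p_0(Y(jh)\le0)+\p_0(Y(jh)<0).
\end{equation}
Equality holds if and only if $N$ has the law of $\Gr_\lambda$.
\end{theorem}

\begin{proof}
\emph{Reduction to $Y$.} In the Brownian model, $X$ reaches $0$ from $x$ with probability $e^{-Rx}$. In the Cram\'er--Lundberg model, ruin has probability $pe^{-Rx}$, and the deficit is exponential with rate $\eta$ and independent of the ruin time. Stationarity of $N$ gives $\p_x(T_N<\infty)=e^{-Rx}\p_0(T_N<\infty)$ in both cases.

The Cram\'er--Lundberg process is not reversible, but when both are started at $0$, the set $\{t:X(t)<0\}$ has the same law as $\{t:Y(t)<0\}$. Indeed, both processes alternate independent solvent and insolvent periods. Let $-R_q<0<\Phi_q$ be the roots of $c\theta-\nu\theta/(\theta+\eta)=q$. For $X$, the two kinds of period have Laplace transforms $1-R_q/\eta$ and $\eta/(\eta+\Phi_q)$; see \cite[Sec.~5]{AIZ} and Section~\ref{sec:std}. The substitution $z=1+\theta/\eta$ turns the equation into $c\eta z+\nu/z=c\eta+\nu+q$, with roots $z_-<1<z_+$. The two transforms become $z_-$ and $1/z_+$. These are the transforms of the times that $Y$ needs to pass one level down and one level up. So it suffices to treat $Y$ started at $0$.

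\emph{Optimality.} The process $Y$ satisfies \eqref{eq:tilt}, with $\gamma=2\mu/\sigma^2$ or $\gamma=-\log p$. It is reversible with respect to $e^{\gamma x}$ times Lebesgue or counting measure. Call this measure $m$, and put $\bar\mu=\e_0Y(1)$. Then $m(B)=\bar\mu\ell_0$.

For $x\ge0$ the process hits $0$ before entering $B$, so
\[
\e_xe^{-qT_N}=e^{-\gamma_qx}\,\e_0e^{-qT_N},
\]
where $\gamma_q>\gamma$ solves $\e_0e^{-\gamma_qY(1)}=e^q$. By \eqref{eq:tilt}, the Laplace exponent of $Y$ is symmetric about $-\gamma/2$, and hence $\gamma_q-\gamma\sim q/\bar\mu$ as $q\downarrow0$. Starting points in $B$ contribute $O(q)$ to $qV_q(N)$. Therefore
\begin{equation}\label{eq:abel}
\lim_{q\downarrow0}qV_q(N)=\bar\mu\,\p_0(T_N<\infty),
\end{equation}
and Theorem~\ref{thm:det} shows that $\Gr_\lambda$ is optimal.

\emph{Uniqueness.} Minkowski's and Jensen's inequalities give $\|P_h\|\le\e_0e^{-\gamma Y(h)/2}<1$. So $-L$ is bounded below by a positive constant. The functions $g_M$ with $M=Q_h$ increase as $q\downarrow0$, and they are dominated by $\sum_jP_{jh}1_B\in L^2(m)$. Hence they converge in $L^2(m)$. The corresponding functions $\vartheta$ converge boundedly to a strictly increasing, strictly concave function. The correction term in \eqref{eq:key} therefore has a positive limit unless $S=h$ a.s.

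\emph{The value.} Let $z=e^{-qh}$, and let $\chi$ be independent of $Y$ with $\p(\chi\ge j)=z^j$. Put $I=\min_{0\le j\le\chi}Y(jh)$, with $Y(0)=0$. Then $g_M(x)=\p(x+I<0)$, so $m(g_M)=m(B)\,\e e^{-\gamma I}$.

By Spitzer's identity \cite{Spi}, $-I$ is compound Poisson with L\'evy measure $\sum_jj^{-1}z^j\,\p_0(-Y(jh)\in\cdot)$ on $(0,\infty)$. By \eqref{eq:tilt}, $\e_0\max(1,e^{-\gamma Y(jh)})=2-\pi_j$. Thus
\[
(1-z)\,m(g_M)=m(B)\exp\Big(-\sum_{j\ge1}\frac{z^j\pi_j}{j}\Big).
\]
Insert this in \eqref{eq:values}, let $q\downarrow0$ and use \eqref{eq:abel}.
\end{proof}

In the Brownian model, the value attained by the grid is the classical overshoot constant of sequential analysis \cite{Sieg}. The new assertion is that no other stationary schedule reaches it. For example, take $\mu=1/2$, $\sigma=\lambda=1$ and $x=0$. The probabilities of detecting ruin under $\Po_1$, $\Gr_1$ and $\Po_2$ are approximately $0.50$, $0.56$ and $0.61$.

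Finally, we show that the factor $2$ in Theorem~\ref{thm:sn} is sharp. In the Cram\'er--Lundberg model let $\nu\downarrow0$, with $a:=c\eta$ fixed. Starting from $0$, there is at least one insolvent period with probability $p$, and there are at least two with probability $p^2$. The length of such a period converges in law to an exponential variable with rate $a$. Hence
\[
\frac{\p_0(T_{\Gr_\lambda}<\infty)}p\to\frac{\lambda(1-e^{-a/\lambda})}{a},\qquad
\frac{\p_0(T_{\Po_{k\lambda}}<\infty)}p\to\frac{k\lambda}{k\lambda+a}.
\]
For large $\lambda$ these limits are $1-a/(2\lambda)+O(\lambda^{-2})$ and $1-a/(k\lambda)+O(\lambda^{-2})$. If $k<2$, the grid at rate $\lambda$ therefore beats the Poisson schedule at rate $k\lambda$ for large $\lambda$ and small $\nu$.

\end{document}
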